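\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\ModA}{\mathrm{Mod}\text{-}A}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Xcal}{\mathcal{X}}
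\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title{The classification of ring epimorphisms of commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all ring epimorphisms $A\to B$ from an arbitrary commutative noetherian ring $A$, with no flatness or finiteness assumption on $B$. Equivalently, we classify the bireflective subcategories of $\ModA$. They correspond to the families of ideals in the henselisations of $A$ that satisfy two compatibility conditions and a vanishing condition on local cohomology. The vanishing condition is automatic in dimension one. It becomes a condition on heights of primes for rings of dimension two and for regular rings of dimension three. The result extends both the classification of solid rings by Bousfield and Kan and the classification of flat epimorphisms by coherent subsets of the spectrum. Every epimorphism from $A$ turns out to be an integral homomorphism followed by a flat epimorphism. On the other hand, we construct an epimorphism from $\QQ[x,y]$ which is not a transfinite composition of flat epimorphisms and epimorphisms of finite type.
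\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The problem of describing the epimorphisms of commutative rings goes back to Samuel's seminar of 1967--68 (see \cite{Sam}, and also \cite{L,S,Sto}). Complete lists were found for the ring of integers by Bousfield and Kan \cite{BK} and for Dedekind domains by Cheatham and Enochs \cite{CE}; these cases were revisited in \cite{DS,Ben}. In this paper we classify the epimorphisms from every commutative noetherian ring.

\smallskip

In arbitrary dimension, the closest earlier result is due to Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria \cite{AMSTV}. They classify the \emph{flat} epimorphisms from a commutative noetherian ring $A$ by the generalisation closed subsets $U$ of $\Spec A$ that are coherent in the sense of Krause \cite{K}. They show that coherence means $H^i_V(A)=0$ for $i>1$, where $V$ is the complement of $U$. They also prove that an epimorphism $A\la B$ is flat as soon as $\Tor_1^A(B,B)=0$. So the non-flat epimorphisms are neither universal localisations nor homological, and the classification of smashing subcategories, on which \cite{AMSTV} relies, does not apply to them.

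A subset of the spectrum is too coarse to describe a non-flat epimorphism. Even the kernels of the maps $A_\p\la B_\p$ do not suffice, because an epimorphism can keep one analytic branch of a singularity and discard another (Example \ref{node}). We therefore work with the henselisations $A_\p^h$. There is at most one prime $\s$ of $B$ over a given prime $\p$ of $A$, and we put
\[
J(B)_\p=\ker(A_\p^h\la B_\s^h),
\]
or $J(B)_\p=A_\p^h$ if there is no such prime.

To say which families occur, let $J=(J_\p)_{\p\in\Spec A}$ be any family of ideals $J_\p\subseteq A_\p^h$. If $\s$ is a prime of an $A$-algebra $T$ and lies over $\p$, write $J_\s=J_\p T_\s^h$. Set $U_T=\{\s\in\Spec T\mid J_\s=0\}$. An element $a\in A_\p^h$ is defined on an \'etale neighbourhood of $\p$, so it gives elements $a_\q\in A_\q^h$ for all $\q$ in a non-empty open subset of $V(\p)$. We call $J$ \textbf{admissible} if it satisfies the first two of the following conditions, and \textbf{coherent} if it satisfies all three.
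\begin{itemize}
\item[(G)] If $P$ is a prime of $A_\p^h$ containing $J_\p$, then $J_P$ is generated by the image of $J_\p$.
\item[(S)] If $a\in J_\p$, then $a_\q\in J_\q$ for all $\q$ in some non-empty open subset of $V(\p)$.
\item[(H)] For every $A$-algebra $D$ which is a noetherian normal domain, $U_D$ is a coherent subset of $\Spec D$.
\end{itemize}

\begin{theorem}[Proposition \ref{universal} and Theorem \ref{main}]\label{intro main}
Let $A$ be a commutative noetherian ring. The assignment $B\mapsto J(B)$ is a bijection
\[
\left\{
\begin{matrix}
\text{equivalence classes of}\\
\text{ring epimorphisms } A\la B
\end{matrix}
\right\}
\overset{\rm 1-1}{\longleftrightarrow}
\left\{
\begin{matrix}
\text{coherent families of ideals}\\
(J_\p\subseteq A_\p^h)_{\p\in\Spec A}
\end{matrix}
\right\}.
\]
The inverse sends $J$ to the ring
\[
\{\,b\in\Pi\mid b\otimes1=1\otimes b \text{ in } \Pi\otimes_A\Pi\,\},
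\qquad\text{where }\ \Pi=\prod_{\p\in\Spec A}A_\p^h/J_\p .
\]
Moreover, $A\la B_2$ factors through $A\la B_1$ if and only if $J(B_1)_\p\subseteq J(B_2)_\p$ for all $\p$.
\end{theorem}

The flat epimorphisms correspond to the families in which every ideal is zero or the unit ideal. For $A=\Z$, the formula for the inverse extends the description of solid rings as cores of products in \cite{BK}.

Condition (H) needs to be checked only at the generic points of $J$. Call $\p$ \textbf{$J$-generic} if $A_\p^h/J_\p$ is non-zero and artinian. We state the result here for excellent rings. For general $A$, the same holds after passing to the completions at maximal ideals.

\begin{theorem}[Theorem \ref{main} and Corollary \ref{small dimension}]\label{intro test}
Let $A$ be an excellent ring and $J$ an admissible family. Write $N_\p$ for the normalisation of $A/\p$.
\begin{enumerate}
\item $J$ is coherent if and only if $U_{N_\p}$ is coherent for every $J$-generic prime $\p$.
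\item If $\dim A\le1$, then $J$ is coherent.
\item Suppose that $\dim A\le2$, or that $A$ is regular and $\dim A\le3$. Then $J$ is coherent if and only if, for every $J$-generic $\p$, the minimal elements of $\Spec N_\p\setminus U_{N_\p}$ have height at most one.
\end{enumerate}
\end{theorem}

Thus no cohomological condition remains for rings such as $k[x,y,z]$ or $\Z[x,y]$. For $k[x,y]$ and $\Z[x]$ we write out the resulting list in Theorem \ref{surfaces}. In higher dimension, part (1) reduces the existence problem to the flat case over normal domains. We do not improve on the criterion of \cite{AMSTV} for that case.

The following results describe the structure of a general epimorphism.

\begin{theorem}\label{intro consequences}
Let $A$ be a commutative noetherian ring.
\begin{enumerate}
\item {\rm(Corollary \ref{ZMT})} If $A\la B$ is a ring epimorphism, then $B$ is flat over the integral closure of $A$ in $B$.
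\item {\rm(Corollary \ref{modules})} A bireflective subcategory of $\ModA$ is determined by the cyclic $A_\p$-modules of finite length that it contains, where $\p$ runs over $\Spec A$.
\item {\rm(Theorem \ref{exotic})} There is a ring epimorphism from $\QQ[x,y]$ which is not a transfinite composition of flat epimorphisms and epimorphisms of finite type.
\end{enumerate}
\end{theorem}

The local input to our proofs is a splitting property of epimorphisms from a henselian noetherian local ring (Proposition \ref{splitting}). It belongs to the circle of ideas of Ferrand's study of monomorphisms of noetherian schemes \cite{F}, and we claim no novelty for it. The main work is the global existence statement. From an admissible family we build an integral $A$-algebra $C$, in general not noetherian, and a generalisation closed subset $U$ of $\Spec C$ whose henselised local rings are the prescribed rings $A_\p^h/J_\p$. A d\'evissage modelled on Chevalley's affineness theorem \cite[6.7.1]{EGA2} then shows that (H) forces the higher cohomology of $U$ to vanish. The ring of functions on $U$ is the required epimorphism.

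\smallskip

\noindent\textbf{Structure of the paper:} Sections 2 and 3 collect what we need about epimorphisms, coherent subsets and henselisations. In Section 4 we show that $J(B)$ is coherent and determines $B$. Section 5 constructs an epimorphism for each coherent family. Section 6 treats curves and surfaces explicitly.

\smallskip

\noindent\textbf{Notation.} All rings are commutative, and the zero ring is allowed. The ring $A$ is always noetherian; other rings are noetherian only when we say so. We write $k(\p)$ for the residue field at a prime $\p$ and $\widehat{A}_\p$ for the completion of $A_\p$.

\section{Preliminaries: Epimorphisms and coherent subsets}

\subsection{Ring epimorphisms}
The target of a ring epimorphism with commutative source is commutative \cite[Corollary 1.2]{S}, so our convention on rings loses nothing. The \textbf{dominion} \cite{I} of $A$ in an $A$-algebra $T$ is the subalgebra
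\[
\dom(A,T)=\{t\in T\mid t\otimes1=1\otimes t\text{ in }T\otimes_AT\}.
\]
Being a kernel, it commutes with flat base change. A homomorphism $A\la B$ is an epimorphism if and only if $\dom(A,B)=B$, if and only if the multiplication $B\otimes_AB\la B$ is bijective. Epimorphisms are stable under base change, and an epimorphism from a field to a non-zero ring is an isomorphism. Two epimorphisms from $A$ are \textbf{equivalent} if their targets are isomorphic as $A$-algebras.

For an epimorphism $A\la B$, the $B$-modules form a full subcategory $\Xcal_B$ of $\ModA$. By \cite[Theorem 1.2]{GdP}, this identifies the equivalence classes of epimorphisms with the \textbf{bireflective} subcategories, that is, the full subcategories closed under kernels, cokernels, products and coproducts.

The \textbf{support} of a complex $X$ of $A$-modules is $\supp X=\{\p\mid X\otimes_A^{\mathbb L}k(\p)\neq0\}$. A complex with empty support is acyclic \cite[Lemma 2.12]{N}.

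\subsection{Coherent subsets}
Let $D$ be a noetherian ring, $U\subseteq\Spec D$ a generalisation closed subset and $V$ its complement. We call $U$ \textbf{coherent} if $H^i_V(D)=0$ for all $i>1$. This agrees with Krause's definition by \cite[Theorem 4.9]{AMSTV}. Coherence is preserved by localising $D$, since local cohomology commutes with flat base change.

\begin{theorem}\cite[Theorems 1.3 and 4.9]{AMSTV}\label{flat case}
With this notation, $U$ is coherent if and only if it is the image of $\Spec E\la\Spec D$ for a flat epimorphism $D\la E$. If $U$ is coherent, the minimal elements of $V$ have height at most one. The converse holds if $\dim D\le1$, if $D$ is locally factorial, or if $D$ is a normal G-ring of dimension two.
\end{theorem}

We also need cohomology for such subsets over rings that are not noetherian. Let $C$ be any ring and let $U\subseteq\Spec C$ be quasi-compact and generalisation closed. If $\z\notin U$, then $U$ is covered by finitely many sets $\Spec C[1/f]$ with $f\in\z$. So $U$ is the intersection of its quasi-compact open neighbourhoods $W$. For a $C$-module $M$ we put
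\[
H^i(U,M)=\varinjlim_W H^i(W,\widetilde M).
\]

\begin{lemma}\label{cohomology}
Let $C$ and $U$ be as above.
\begin{enumerate}
\item The functors $H^i(U,-)$ form a $\delta$-functor and commute with direct sums and direct limits. If $C$ is an $A$-algebra and $\Lambda$ is a flat $A$-algebra, then $H^i(U,M\otimes_A\Lambda)=H^i(U,M)\otimes_A\Lambda$.
\item If $M_\cc=0$ for all $\cc\in U$, then $H^i(U,M)=0$ for all $i$.
\item Let $D$ be a noetherian $C$-algebra and let $V$ be the set of primes of $D$ that do not lie over $U$. Then $H^i(U,D)\cong H_V^{i+1}(D)$ for $i\ge1$.
\item Let $C'$ be a $C$-algebra which is integral over a noetherian ring $\Lambda$. Then $H^i(U,M)=0$ for all $C'$-modules $M$ and all $i>\dim\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is the complement of $V(f_1,\dots,f_n)$, then $H^*(W,\widetilde M)$ is computed by the \v{C}ech complex of $f_1,\dots,f_n$. This gives (1). In (4), the \v{C}ech complex depends only on $M$ as a module over the $\Lambda$-subalgebra of $C'$ generated by the $f_j$. This subalgebra is noetherian of dimension at most $\dim\Lambda$, so Grothendieck's vanishing theorem applies.

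Let $E$ be a $C$-algebra and $Z\subseteq\Spec E$ a closed subset with no point over $U$. By compactness of the constructible topology on $\Spec E$, there is a $W$ such that $Z$ has no point over $W$. For (2), reduce to finitely generated $M$ and apply this to $Z=V(\Ann M)$. For (3), it shows that the complements $Z_W$ of the preimages of the sets $W$ are cofinal among the closed subsets of $\Spec D$ contained in $V$. Now take the limit of the isomorphisms $H^i(W,\widetilde D)\cong H^{i+1}_{Z_W}(D)$.
\end{proof}

\section{Preliminaries: Henselisations}

\subsection{Standard properties}
For a prime $\s$ of a ring $T$, we write $T_\s^h$ for the henselisation of $T_\s$. We use the following facts freely; see \cite[\S18.6]{EGA4} or \cite[Tags 0BSK and 07QL]{Stacks}.

The ring $T_\s^h$ is the direct limit of the \'etale $T$-algebras equipped with a prime over $\s$ with residue field $k(\s)$. It is faithfully flat over $T_\s$, has maximal ideal $\s T_\s^h$ and has the same dimension as $T_\s$. If $T_\s$ is noetherian, or a normal domain, then so is $T_\s^h$. Henselisation commutes with quotients. If $\s'$ is a prime of a $T$-algebra $T'$ over $\s$, there is a unique local $T$-algebra homomorphism $T_\s^h\la (T')_{\s'}^h$. It is faithfully flat when $T'$ is flat over $T$. It is bijective when $T'$ is a direct limit of \'etale $T$-algebras and $k(\s')=k(\s)$. Finally, integral closure commutes with \'etale base change \cite[Tag 03GE]{Stacks}, and hence with base change to a henselisation.

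\begin{lemma}\label{factor}
Let $T$ be an $A$-algebra. Suppose that $T\otimes_AA_\p^h=A_\p^h/I\times T'$ as $A_\p^h$-algebras, where $I$ is a proper ideal. Let $\s\in\Spec T$ be the preimage of the maximal ideal of the first factor. Then $\s$ lies over $\p$, we have $k(\s)=k(\p)$, and $T_\s^h=A_\p^h/I$. The other primes of $T$ over $\p$ correspond bijectively to the primes of $T'/\p T'$.
\end{lemma}

\begin{proof}
Reduction modulo $\p$ gives $T\otimes_Ak(\p)=k(\p)\times T'/\p T'$. This proves all assertions except the one about $T_\s^h$. That one holds because $A_\p^h/I$ is henselian local with residue field $k(\s)$ and is a direct limit of \'etale $T$-algebras.
\end{proof}

\subsection{Spreading out}\label{spreading}
Let $A'$ be an \'etale $A$-algebra with a prime $\p'$ over $\p$ such that $k(\p')=k(\p)$. The inclusion $A/\p\subseteq A'/\p'$ is birational and of finite type, so it becomes an equality after inverting some $f\in A\setminus\p$. Each $\q\in V(\p)\setminus V(f)$ then lifts to a unique prime $\q'\supseteq\p'$, and $k(\q')=k(\q)$. This gives a homomorphism $A'\la (A')^h_{\q'}=A_\q^h$. These homomorphisms are compatible with a change of $(A',\p')$ after shrinking the open set. In the limit we obtain a homomorphism of $A$-algebras
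\begin{equation}\label{germs}
A_\p^h\la\varinjlim_{f\notin\p}\ \prod_{\q\in V(\p)\setminus V(f)}A_\q^h,\qquad a\longmapsto(a_\q)_\q .
\end{equation}
This is the meaning of $a_\q$ in condition (S). In particular, it suffices to check (S) on generators of $J_\p$, and $a_\q=a$ for $a\in A$.

\subsection{Epimorphisms from henselian local rings}
We include a proof of the following local statement because we need it with no assumption on $B$; compare \cite{F}.

\begin{proposition}\label{splitting}
Suppose that $(A,\m)$ is local and henselian, and let $A\la B$ be an epimorphism. There is a unique decomposition of $A$-algebras $B=A/I\times B'$ in which $I$ is an ideal of $A$ and $\m B'=B'$. Moreover, $IB'=B'$.
\end{proposition}

\begin{proof}
If $\m B=B$, the only possibility is $I=A$, and it works. Otherwise $B/\m B=A/\m$, so $B$ has exactly one prime over $\m$. In any decomposition as stated, $\Spec A/I$ is the connected component of this prime. This proves uniqueness. If $e$ is the identity of $B'$, then $(1-e)\otimes e=(1-e)e\otimes1=0$ in $B\otimes_AB$. Hence $A/I\otimes_AB'=0$, which is the last assertion. It remains to prove existence.

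Assume first that $A$ is complete. If $\mathfrak a$ is an ideal such that $A\la B/\mathfrak aB$ is surjective, then iterating the equality $B=A\cdot1+\mathfrak aB$ shows that $A\la B/\mathfrak a^nB$ is surjective for all $n$. In particular, the maps $A/\m^n\la B/\m^nB$ are surjective. Their kernels have finite length and so satisfy the Mittag-Leffler condition. Therefore $\varprojlim B/\m^nB=A/I$ for a proper ideal $I$, and $IB\subseteq\bigcap_n\m^nB$.

The canonical map $B\la A/I$ provides a left inverse of the epimorphism $A/I\la B/IB$, which is therefore bijective. It follows that $B/I^2B$ is a cyclic $A$-module. By Krull's intersection theorem, $IB=I^2B$. The finitely generated ideal $IB$ is thus generated by an idempotent $e$, and $B=A/I\times eB$ with $e\in\m B$.

In general, the complete case gives an idempotent $e\in\m(\widehat A\otimes_AB)$ such that $(1-e)(\widehat A\otimes_AB)$ is a non-zero quotient of $\widehat A$. Choose a finitely generated subalgebra $B_0\subseteq B$ with $e\in\m(\widehat A\otimes_AB_0)$. By flatness, $\widehat A\otimes_AB_0$ is a subalgebra of $\widehat A\otimes_AB$, so its factor cut out by $1-e$ is the same quotient of $\widehat A$. Hence $B_0/\m B_0=A/\m$. An algebra of finite type over a henselian local ring with finite closed fibre is the product of a finite algebra and an algebra with empty closed fibre \cite[Tag 04GJ]{Stacks}. So there is an idempotent $\varepsilon\in\m B_0$ with $(1-\varepsilon)B_0$ finite over $A$. By Nakayama's lemma, $(1-\varepsilon)B_0$ is a quotient of $A$.

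Both $1-e$ and $1-\varepsilon$ now cut out the connected component of $\Spec(\widehat A\otimes_AB_0)$ through the point over $\m$. Therefore $e=\varepsilon$. By faithful flatness of $\widehat A$, the map $A\la(1-\varepsilon)B$ is surjective. We take $B'=\varepsilon B$.
\end{proof}

\begin{remark}
The noetherian hypothesis cannot be dropped. Lazard constructed a non-surjective epimorphism between local rings of dimension zero \cite[Expos\'e 8]{Sam}.
\end{remark}

\section{Ring epimorphisms and families of ideals: General facts}

\subsection{Families}
A \textbf{family} $J$ consists of an ideal $J_\p\subseteq A_\p^h$, possibly the unit ideal, for each $\p\in\Spec A$. We write
\[
R_\p=A_\p^h/J_\p\qquad\text{and}\qquad\supp J=\{\p\mid R_\p\ne0\}.
\]
The ideals $J_\s$, the sets $U_T$ and the conditions (G), (S), (H) were defined in the introduction. Note that in (G) the ideal $J_P$ is the extension of $J_{P\cap A}$ to $(A_\p^h)_P^h$.

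We call an $A$-algebra $T$ a \textbf{$J$-algebra} if $U_T=\Spec T$. For a homomorphism $T\la T'$ of $A$-algebras, the preimage of $U_T$ in $\Spec T'$ is contained in $U_{T'}$, with equality if $T'$ is flat over $T$. In particular, an algebra over a $J$-algebra is a $J$-algebra.

\begin{lemma}\label{G}
If $J$ satisfies {\rm(G)}, then each $R_\p$ is a $J$-algebra, and $U_T$ is generalisation closed for every $A$-algebra $T$.
\end{lemma}

\begin{proof}
The henselisation of $R_\p$ at a prime $P/J_\p$ is the quotient of $(A_\p^h)_P^h$ by the ideal generated by $J_\p$. By (G), this ideal is $J_P$, which proves the first assertion. If $\s\in U_T$ lies over $\p$, then $T_\s^h$ is an $R_\p$-algebra and hence a $J$-algebra. It is faithfully flat over $T_\s$, so all generalisations of $\s$ lie in $U_T$.
\end{proof}

\subsection{The family of an epimorphism}
Let $A\la B$ be an epimorphism. Proposition \ref{splitting} gives, for every $\p$, a decomposition
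\begin{equation}\label{dec}
B\otimes_AA_\p^h=A_\p^h/J_\p\times B'_\p\qquad\text{with}\qquad\p B'_\p=B'_\p,
\end{equation}
and it also gives $J_\p B'_\p=B'_\p$. By Lemma \ref{factor}, the resulting family $J$ is the family $J(B)$ of the introduction. The primes of $B$ correspond bijectively to the primes $\p\in\supp J$, and the henselised local rings of $B$ are the rings $R_\p$. Consequently, $B$ is flat over $A$ if and only if every $J_\p$ is zero or the unit ideal.

If $D$ is a noetherian $A$-algebra, the uniqueness in Proposition \ref{splitting} shows that the family of the epimorphism $D\la B\otimes_AD$ is $(J_\s)_{\s\in\Spec D}$.

\begin{lemma}\label{criterion}
Let $B$ be an $A$-algebra admitting a decomposition \eqref{dec} for every $\p$. Then $A\la B$ is an epimorphism.
\end{lemma}

\begin{proof}
We show that the kernel of $B\otimes_AB\la B$ vanishes at every prime. A prime of $B\otimes_AB$ over $\p$ lifts to a prime of $B\otimes_AB\otimes_AA_\p^h$ containing $\p$. This lift lies in the direct factor $R_\p\otimes_{A_\p^h}R_\p$, on which the multiplication map is injective. Flatness of $A_\p^h$ finishes the proof.
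\end{proof}

\begin{proposition}\label{universal}
Let $A\la B$ be an epimorphism and $J=J(B)$.
\begin{enumerate}
\item A homomorphism $A\la T$ factors through $B$ if and only if $T$ is a $J$-algebra.
\item An epimorphism $A\la B_2$ factors through $B$ if and only if $J_\p\subseteq J(B_2)_\p$ for all $\p$.
\item $B=\dom(A,\Pi)$, where $\Pi=\prod_\p R_\p$. In particular, $J$ determines $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring $B$ is a $J$-algebra, and hence so is every $B$-algebra. Conversely, let $T$ be a $J$-algebra and let $\s\in\Spec T$ lie over $\p$. Since $J_\p T_\s^h=0$ and $J_\p B'_\p=B'_\p$, the decomposition \eqref{dec} gives $B\otimes_AT_\s^h=T_\s^h$. By faithful flatness, $T\la B\otimes_AT$ is an isomorphism.

(2) This follows from (1), as the henselised local rings of $B_2$ are the non-zero rings $A_\p^h/J(B_2)_\p$.

(3) We have $\Pi=\prod_{\s\in\Spec B}B_\s^h$. So $M\la M\otimes_B\Pi$ is injective for every $B$-module $M$, as one sees by composing with the map to $\prod_\s M\otimes_BB_\s^h$. In particular $B\subseteq\Pi$, and then $B\subseteq\dom(A,\Pi)$. If $b\in\dom(A,\Pi)$, its class in $\Pi/B$ maps to zero in $(\Pi/B)\otimes_B\Pi$. Hence $b\in B$.
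\end{proof}

\begin{lemma}\label{normal}
Let $D$ be a noetherian normal domain and $D\la E$ an epimorphism with family $J$. Let $\overline E$ be the quotient of $E$ by its $D$-torsion. Then $D\la\overline E$ is a flat epimorphism, and the image of $\Spec\overline E$ in $\Spec D$ is $\{\s\mid J_\s=0\}$.
\end{lemma}

\begin{proof}
The ring $D_\s^h$ is a domain which contains $D$ and is algebraic over it. So each of its non-zero ideals contains a non-zero element of $D$. Thus $D_\s^h/J_\s$ is torsionfree over $D$ if $J_\s=0$, and torsion otherwise. Removing the $D$-torsion commutes with the flat base change $D\la D_\s^h$. By \eqref{dec}, the ideal $J(\overline E)_\s$ is therefore zero if $J_\s=0$, and the unit ideal otherwise.
\end{proof}

\begin{proposition}\label{necessity}
The family $J=J(B)$ of an epimorphism $A\la B$ is coherent.
\end{proposition}

\begin{proof}
(G) Let $P\supseteq J_\p$ be a prime of $A_\p^h$ and put $S=(A_\p^h)_P^h$. By \eqref{dec},
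\[
B\otimes_AS=S/J_\p S\times(B'_\p\otimes_{A_\p^h}S).
\]
The second factor has empty closed fibre, because $J_\p B'_\p=B'_\p$ and $J_\p\subseteq P$. Starting from \eqref{dec} at the prime $P\cap A$ instead, we get a decomposition of the same kind with first factor $S/J_P$. The uniqueness in Proposition \ref{splitting} gives $J_P=J_\p S$.

(S) Let $a\in J_\p$, and represent it by an element $a\in A'$ with $(A',\p')$ as in \S\ref{spreading}. Put $E=(B\otimes_AA')/\Ann(1\otimes a)$. Let $\q'\supseteq\p'$ be the lift of a prime $\q$ as in \S\ref{spreading}. Since $A_\q^h$ is flat over $A'$, the ring $E\otimes_{A'}A_\q^h$ is the product of $R_\q/\Ann(a_\q)$ and a quotient of $B'_\q$. Hence
\[
a_\q\in J_\q\iff E\otimes_{A'}k(\q')=0 .
\]
For $\q=\p$ this gives $E\otimes_{A'}k(\p')=0$. So the identity of $E/\p'E$ is annihilated by some $g\in A\setminus\p$. Then $E\otimes_{A'}k(\q')=0$ whenever $g\notin\q$, as required.

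(H) Apply Lemma \ref{normal} to $D\la B\otimes_AD$ and use Theorem \ref{flat case}.
\end{proof}

\subsection{Two consequences}
The first is a form of Zariski's main theorem with no finiteness assumption.

\begin{corollary}\label{ZMT}
Let $A\la B$ be an epimorphism and let $C$ be the integral closure of $A$ in $B$. Then $C\la B$ is a flat epimorphism.
\end{corollary}

\begin{proof}
The map is an epimorphism because $A\la B$ is one. The ring $C\otimes_AA_\p^h$ is the integral closure of $A_\p^h$ in $R_\p\times B'_\p$, so it also has $R_\p$ as a direct factor. By Lemma \ref{factor}, the map $C\la B$ induces an isomorphism of henselisations at every prime of $B$. It is therefore flat.
\end{proof}

\begin{corollary}\label{modules}
Let $A\la B$ be an epimorphism with family $J$. An $A$-module $M$ lies in $\Xcal_B$ if and only if, for every $\p$, there is a decomposition of $A_\p^h$-modules
\[
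M\otimes_AA_\p^h=M_1\oplus M_2\quad\text{with}\quad J_\p M_1=0,\quad J_\p M_2=M_2,\quad\p\notin\supp M_2 .
\]
Moreover, $J_\p$ is the intersection of the ideals $IA_\p^h$, where $I$ runs over the ideals of finite colength in $A_\p$ such that $A_\p/I\in\Xcal_B$.
\end{corollary}

\begin{proof}
If $N$ is a $B'_\p$-module, then $\Tor_i^A(N,k(\p))$ is a $B'_\p$-module annihilated by $\p$, so it vanishes. Thus \eqref{dec} gives the stated decomposition for every $B$-module. Conversely, suppose that $M$ has these decompositions. After tensoring with $A_\p^h$, the map $M\la M\otimes_AB$ becomes the sum of the identity of $M_1$ and the map $M_2\la M_2\otimes_{A_\p^h}B'_\p$. So $\p$ is not in the support of its cone. As $\p$ is arbitrary, $M\cong M\otimes_AB$.

If $A_\p/I$ has finite length and lies in $\Xcal_B$, its summand $M_2$ at $\p$ is zero, so $J_\p\subseteq IA_\p^h$. Conversely, this inclusion makes $A_\p/I$ a module over the $B$-algebra $R_\p$. The last assertion now follows from Krull's intersection theorem.
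\end{proof}

\section{Ring epimorphisms and families of ideals: Classification}

Throughout this section, $J$ is an admissible family and $\Pi=\prod_{\p\in\Spec A}R_\p$. In \S\ref{model} we realise the rings $R_\p$ as henselised local rings of a single integral $A$-algebra. In \S\ref{devissage} we use coherence to prove a vanishing theorem, from which the classification follows.

\subsection{An integral model}\label{model}
The next lemma is the only place where we use (S).

\begin{lemma}\label{product}
The ring $\Pi$ is a $J$-algebra.
\end{lemma}

\begin{proof}
Let $\s$ be a prime of $\Pi$. For $X\subseteq\Spec A$, let $e_X\in\Pi$ be the characteristic function of $X$. The sets $X$ with $e_X\notin\s$ form an ultrafilter $\mathcal U$. For $X\in\mathcal U$, the map $\Pi\la\Pi_\s$ factors through $\prod_{\q\in X}R_\q$.

The set $\p=\{a\in A\mid V(a)\in\mathcal U\}$ is a prime ideal. It is finitely generated, so $V(\p)\in\mathcal U$. Hence $V(\p)\setminus V(f)\in\mathcal U$ for all $f\notin\p$. Composing with \eqref{germs}, we obtain a homomorphism of $A$-algebras $A_\p^h\la\Pi_\s$. By (S), it annihilates $J_\p$. So $\Pi_\s$ is an $R_\p$-algebra, and Lemma \ref{G} gives $J_\s=0$.
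\end{proof}

\begin{lemma}\label{J splitting}
Let $T$ be a $J$-algebra and $\p\in\Spec A$. Then $T\otimes_AA_\p^h=T_1\times T'$, where $J_\p T_1=0$ and $J_\p T'=\p T'=T'$.
\end{lemma}

\begin{proof}
Put $S=T\otimes_AA_\p^h$. If $\p\notin\supp J$, then $T$ has no prime over $\p$. Thus $\p S=S$, and we take $T_1=0$.

Let $\p\in\supp J$. A prime $Q$ of $S$ containing $J_\p S$ lies over a prime $P\supseteq J_\p$ of $A_\p^h$. By (G), we have $J_\p S_Q^h=J_PS_Q^h=J_Q$. This ideal is zero because $S$ is a $J$-algebra. So the finitely generated ideal $J_\p S$ vanishes at every prime containing it. It is therefore equal to its square, and is generated by an idempotent. We take $T_1=S/J_\p S$ and $T'=J_\p S$. The equality $\p T'=T'$ follows from $J_\p\subseteq\p A_\p^h$.
\end{proof}

Let $C$ be the integral closure of $A$ in $\dom(A,\Pi)$. For $\p\in\supp J$, let $\cc_\p$ be the preimage of the maximal ideal of $R_\p$ under $C\subseteq\Pi\la R_\p$. Put
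\[
U=\{\cc_\p\mid\p\in\supp J\}\subseteq\Spec C .
\]

\begin{proposition}\label{integral model}
For every $\p$ there is a decomposition $C\otimes_AA_\p^h=R_\p\times C'_\p$ whose first projection is induced by $C\la R_\p$. The primes of $C'_\p/\p C'_\p$ correspond to the primes of $C$ over $\p$ that are not in $U$. For $\p\in\supp J$ we have $k(\cc_\p)=k(\p)$ and $C_{\cc_\p}^h=R_\p$. The set $U$ is quasi-compact and generalisation closed.
\end{proposition}

\begin{proof}
By the two lemmas, $\Pi\otimes_AA_\p^h=\Pi_1\times\Pi'$ with $J_\p\Pi_1=0$ and $J_\p\Pi'=\p\Pi'=\Pi'$. In particular, $\Pi_1\otimes_{A_\p^h}\Pi'=0$. Flat base change therefore gives
\[
\dom(A,\Pi)\otimes_AA_\p^h=\dom(A_\p^h,\Pi_1)\times\dom(A_\p^h,\Pi').
\]
The projection $\Pi\la R_\p$ induces a homomorphism $\Pi\otimes_AA_\p^h\la R_\p$. It annihilates $J_\p$, and so gives a retraction $\rho\colon\Pi_1\la R_\p$ of the structure map $R_\p\la\Pi_1$. Applying $\rho\otimes\mathrm{id}$ to an equation $b\otimes1=1\otimes b$ shows that $b=\rho(b)\cdot1$. Hence $\dom(A_\p^h,\Pi_1)=R_\p$. Taking integral closures yields the decomposition of $C\otimes_AA_\p^h$. The assertions on primes over $\p$ follow from Lemma \ref{factor} when $\p\in\supp J$, and are clear otherwise.

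A prime of $\Pi$ over $\p$ lifts to a prime of $\Pi_1\times\Pi'$ containing $\p$. This lift belongs to the factor $\Pi_1$, so $\p\in\supp J$ and its contraction to $C$ is $\cc_\p$. Thus $U$ is the image of $\Spec\Pi\la\Spec C$, and it is quasi-compact. Every generalisation of $\cc_\p$ lifts to a prime of $R_\p=C_{\cc_\p}^h$, hence to a prime of $\Pi$. So it lies in $U$.
\end{proof}

\begin{lemma}\label{preimage}
Let $D$ be a noetherian normal domain and $\psi\colon C\la D$ a homomorphism whose kernel belongs to $U$. Then $U_D$ is the preimage of $U$ in $\Spec D$.
\end{lemma}

\begin{proof}
Let $\s\in\Spec D$ lie over $\p$. The map $\psi$ induces
\[
\theta\colon R_\p\times C'_\p=C\otimes_AA_\p^h\la D_\s^h .
\]
The target is local, so $\theta$ factors through exactly one of the two factors. By Proposition \ref{integral model}, it factors through $R_\p$ precisely when $\s$ lies over $U$. In that case $J_\s=0$.

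Suppose conversely that $J_\s=0$. Then $\p\in\supp J$, and there is a second homomorphism of $A_\p^h$-algebras
\[
\theta'\colon C\otimes_AA_\p^h\la R_\p\la D_\s^h .
\]
The ring $D_\s^h$ is a domain containing $D$. So the kernels of $\theta|_C$ and $\theta'|_C$ are primes over $\p_0=\ker(A\to D)$. The first belongs to $U$ by assumption, and the second does because it is contained in $\cc_\p$. Hence both equal $\cc_{\p_0}$. Since $k(\cc_{\p_0})=k(\p_0)$, there is only one $A$-algebra homomorphism from $k(\cc_{\p_0})$ to the fraction field of $D_\s^h$. Thus $\theta=\theta'$, and $\s$ lies over $U$.
\end{proof}

\subsection{Vanishing of cohomology}\label{devissage}
Recall that over a Nagata ring $\Lambda$, the normalisation of $\Lambda/P$ is a finite $\Lambda$-module for every prime $P$. Excellent rings, and in particular complete noetherian local rings, are Nagata rings.

\begin{definition}
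A prime $P$ of a noetherian $A$-algebra $\Lambda$ is \textbf{$J$-generic} if $\Lambda_P^h/J_P$ is non-zero and artinian. A \textbf{complete test ring} is the normalisation of $\widehat A_\m/P$, where $\m$ is a maximal ideal of $A$ and $P$ is a $J$-generic prime of $\widehat A_\m$. If $A$ is a Nagata ring, a \textbf{global test ring} is the normalisation of $A/\p$ for a $J$-generic prime $\p$ of $A$.
\end{definition}

\begin{proposition}\label{vanishing}
Assume that $U_D$ is coherent for all complete test rings $D$, or that $A$ is a Nagata ring and $U_D$ is coherent for all global test rings $D$. Then $H^i(U,M)=0$ for all $C$-modules $M$ and all $i>0$.
\end{proposition}

\begin{proof}
Fix a maximal ideal $\m$ of $A$. Put $\Lambda=\widehat A_\m$ in the first case and $\Lambda=A_\m$ in the second. In both cases, if $P$ is a $J$-generic prime of $\Lambda$, the normalisation $D$ of $\Lambda/P$ is finite over $\Lambda$ and $U_D$ is coherent. Let $C_\Lambda=C\otimes_A\Lambda$. As $\m$ is arbitrary, Lemma \ref{cohomology}(1) reduces us to proving the vanishing for $C_\Lambda$-modules.

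Suppose that it fails. By Lemma \ref{cohomology}(4), there is a largest $j\ge1$ such that $F=H^j(U,-)$ is non-zero on $C_\Lambda$-modules. The functor $F$ is right exact and commutes with direct sums. So if it vanishes on a quotient ring of $C_\Lambda$, it vanishes on all modules over that ring.

\smallskip

\emph{Step 1: Reduction to a prime of $\Lambda$.}
Choose an ideal $P$ of $\Lambda$ which is maximal subject to $F(C_\Lambda/PC_\Lambda)\ne0$. Apply the right exact functor $F(C_\Lambda\otimes_\Lambda-)$ to a finite filtration of $\Lambda/P$ with factors $\Lambda/P_i$, where the $P_i\supseteq P$ are prime. It is non-zero on some factor, so $P=P_i$ for some $i$. Thus $P$ is prime. Put $L=k(P)$ and $\overline C=C_\Lambda/PC_\Lambda$. We claim that for every $\overline C$-module $M$,
\begin{equation}\label{negligible}
(M\otimes_\Lambda L)_\cc=0\ \text{ for all }\cc\in U\quad\Longrightarrow\quad F(M)=0 .
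\end{equation}
Let $M_t$ be the torsion submodule of $M$ over $\Lambda/P$. It is a direct limit of $\overline C$-modules annihilated by ideals of $\Lambda$ strictly containing $P$. So $F(M_t)=0$. The module $M/M_t$ embeds in $M\otimes_\Lambda L$, so $F(M/M_t)=0$ by Lemma \ref{cohomology}(2). This proves \eqref{negligible}.

\smallskip

\emph{Step 2: Reduction to a prime of $C_\Lambda$.}
Let $\p=P\cap A$, and note that $\overline C\otimes_\Lambda L=C\otimes_AL$. For $\cc\in U$, the primes of $C_\cc\otimes_Ak(\p)$ are generalisations of $\cc$ over $\p$, so they lie in $U$. By Proposition \ref{integral model}, this ring is therefore $k(\p)$ if $\p\in\supp J$ and $\cc_\p\subseteq\cc$, and it is zero otherwise.

If $\p\notin\supp J$, then \eqref{negligible} gives $F(\overline C)=0$, contrary to the choice of $P$. So $\p\in\supp J$. The map $C\la k(\cc_\p)=k(\p)\subseteq L$ induces a homomorphism $C\otimes_AL\la L$. By the description just given, its kernel vanishes at every $\cc\in U$. By \eqref{negligible}, $F$ vanishes on the kernel of $\overline C\la L$. Let $\z=\ker(C_\Lambda\to L)$, a prime lying over $\cc_\p$. We conclude that
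\begin{equation}\label{nonzero}
F(C_\Lambda/\z)\ne0 .
\end{equation}

\smallskip

\emph{Step 3: Passage to a test ring.}
Choose a minimal prime $\z_0\subseteq\z$ of $C_\Lambda$, and let $P_0$ and $\p_0$ be its contractions to $\Lambda$ and $A$. As $U$ is generalisation closed, $\z_0$ lies over $\cc_{\p_0}$. Base change of the decomposition in Proposition \ref{integral model} gives
\[
C_\Lambda\otimes_\Lambda\Lambda_{P_0}^h=\Lambda_{P_0}^h/J_{P_0}\times\bigl(C'_{\p_0}\otimes_{A_{\p_0}^h}\Lambda_{P_0}^h\bigr).
\]
No prime of the second factor containing $P_0$ lies over $\cc_{\p_0}$. So Lemma \ref{factor}, applied over $\Lambda$, shows that
\[
k(\z_0)=k(P_0)\qquad\text{and}\qquad(C_\Lambda)_{\z_0}^h=\Lambda_{P_0}^h/J_{P_0}.
\]
The latter ring has dimension zero, so $P_0$ is $J$-generic.

Let $D$ be the normalisation of $\Lambda/P_0$. Since $C_\Lambda$ is integral over $\Lambda$, we have $\Lambda/P_0\subseteq C_\Lambda/\z_0\subseteq D$. The kernel of $C\la D$ is $\cc_{\p_0}$. By Lemma \ref{preimage}, the preimage of $U$ in $\Spec D$ is the coherent set $U_D$. Lemma \ref{cohomology}(3) gives $F(D)=0$.

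\smallskip

\emph{Step 4: The contradiction.}
Let $D'$ be the quotient of $D$ by a prime lying over $\z/\z_0$. Then $F(D')=0$ by right exactness. The inclusion $C_\Lambda/\z\subseteq D'$ is an extension of domains that are finite over $\Lambda$. So there is a non-zero $C_\Lambda$-linear map $D'\la C_\Lambda/\z$. Since $\Lambda/P\subseteq C_\Lambda/\z\subseteq L$, its cokernel is torsion over $\Lambda/P$. By \eqref{negligible}, $F$ vanishes on this cokernel. Right exactness now gives $F(C_\Lambda/\z)=0$, contradicting \eqref{nonzero}.
\end{proof}

\subsection{The classification}
Together with Propositions \ref{universal} and \ref{necessity}, the next theorem proves Theorem \ref{intro main}.

\begin{theorem}\label{main}
Let $A$ be a commutative noetherian ring and $J$ an admissible family. The following statements are equivalent.
\begin{enumerate}
\item $J=J(B)$ for a ring epimorphism $A\la B$.
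\item $J$ is coherent.
\item $U_D$ is coherent for every complete test ring $D$.
\end{enumerate}
If $A$ is a Nagata ring, they are also equivalent to:
\begin{enumerate}
\item[(4)] $U_D$ is coherent for every global test ring $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition \ref{necessity}, and (2) implies (3) and (4) by definition.

Assume (3) or (4), and put $B=H^0(U,C)$. By Lemma \ref{cohomology}(1) and Proposition \ref{integral model},
\[
B\otimes_AA_\p^h=H^0(U,R_\p)\times H^0(U,C'_\p).
\]
The first factor is $R_\p$, because $\Spec R_\p$ maps into $U$. Denote the second by $B'_\p$. By Proposition \ref{vanishing}, the functor $H^0(U,-)$ is exact. As $\p$ is finitely generated, we get
\[
B'_\p/\p B'_\p=H^0(U,C'_\p/\p C'_\p).
\]
The ring $C'_\p/\p C'_\p$ has no prime over the generalisation closed set $U$, so its localisation at each $\cc\in U$ is zero. Lemma \ref{cohomology}(2) gives $\p B'_\p=B'_\p$. By Lemma \ref{criterion}, $A\la B$ is an epimorphism, and its family is $J$.
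\end{proof}

\begin{corollary}\label{small dimension}
Suppose that $\dim A\le2$, or that $A$ is regular and $\dim A\le3$. An admissible family $J$ comes from a ring epimorphism if and only if, for every complete test ring $D$, the minimal elements of $\Spec D\setminus U_D$ have height at most one. If $A$ is excellent, one may use the global test rings instead. If $\dim A\le1$, every admissible family comes from a ring epimorphism.
\end{corollary}

\begin{proof}
Each of these test rings is regular or is an excellent normal domain of dimension at most two. Combine Theorems \ref{main} and \ref{flat case}.
\end{proof}

\section{Examples}

If $A_\p$ is a discrete valuation ring, we write $J_\p=\p^{n_\p}A_\p^h$ with $n_\p\in\{0,1,2,\dots,\infty\}$, where $n_\p=\infty$ stands for the zero ideal. If $A$ is a domain with fraction field $K$, then $J_{(0)}$ is $0$ or $K$.

\subsection{Curves}

\begin{example}
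Let $A$ be a Dedekind domain. If $J_{(0)}=K$, condition (G) says that all $n_\p$ are finite, and (S) says that almost all of them are zero. These families give the quotients of $A$ by non-zero ideals. If $J_{(0)}=0$, the numbers $n_\p$ are arbitrary. We recover the classifications of \cite{BK,CE}.
\end{example}

\begin{example}\label{node}
Let $k$ be a field of characteristic different from two, and let $A=k[t^2-1,t^3-t]\subseteq k[t]$ be the coordinate ring of a nodal cubic. At the node $\m$, the ring $A_\m^h$ has two minimal primes. Take $J_\m$ to be one of them and $J_\p=0$ for $\p\ne\m$. The two resulting families correspond to $B=k[t,(t-1)^{-1}]$ and $B=k[t,(t+1)^{-1}]$. For both of these, as for the identity of $A$, the map on spectra is bijective and all maps $A_\p\la B_\p$ are injective.
\end{example}

\subsection{Regular surfaces}
Let $A$ be an excellent regular domain of dimension two, such as $k[x,y]$ or $\Z[x]$. For a prime $\m$ of height two, $A_\m^h$ is a unique factorisation domain. So a non-zero ideal $J_\m$ can be written as $g_\m I_\m$, where $I_\m$ has finite colength and $g_\m$ is unique up to a unit.

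\begin{theorem}\label{surfaces}
The equivalence classes of ring epimorphisms from $A$ correspond bijectively to the choices of $J_{(0)}$, of numbers $n_\p$ for the primes $\p$ of height one, and of ideals $J_\m\subseteq A_\m^h$ for the primes $\m$ of height two, subject to the following rules.
\begin{enumerate}
\item If $J_{(0)}=K$, then all $n_\p$ are finite and $\supp J$ lies in a proper closed subset of $\Spec A$.
\item If $n_\p$ is finite, then $\p^{n_\p}\subseteq J_\m$ for all but finitely many $\m\supset\p$.
\item $J_\m=0$ if and only if $n_\p=\infty$ for all $\p\subset\m$ of height one.
\item If $J_\m\ne0$ and a prime element $\pi$ of $A_\m^h$ divides $g_\m$ exactly $e\ge1$ times, then $n_\p=e$ for $\p=(\pi)\cap A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (G) amounts to the first half of (1), the ``only if'' part of (3), and (4). Here we use that $(\pi)\cap A$ has height one and generates the maximal ideal of $(A_\m^h)_{(\pi)}$. Condition (S) amounts to the second half of (1) and to (2). The global test rings have dimension at most one, except for $A$ itself, which occurs when $J_{(0)}=0$. By Corollary \ref{small dimension}, coherence therefore adds only the requirement that no minimal element of $\Spec A\setminus U_A$ has height two. This is the ``if'' part of (3).
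\end{proof}

\subsection{An epimorphism not built from flat ones and those of finite type}
A \textbf{transfinite composition} of homomorphisms is the map $A_0\la A_\lambda$ of a direct system $(A_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, in which $A_\beta=\varinjlim_{\alpha<\beta}A_\alpha$ at each limit ordinal $\beta$. Its steps are the maps $A_\alpha\la A_{\alpha+1}$. Note that surjections are epimorphisms of finite type.

\begin{theorem}\label{exotic}
There is a ring epimorphism from $A=\QQ[x,y]$ which is not a transfinite composition whose steps are flat epimorphisms or epimorphisms of finite type.
\end{theorem}

\begin{proof}
For $i\ge0$, let $\m_i=(x-i,\,y-2^i)$, and let $\ell_i$ be an equation of the line through $\m_i$ and $\m_{i+1}$. These lines have pairwise distinct slopes. A non-zero polynomial lies in only finitely many $\m_i$. Define a family by
\[
J_{(0)}=0,\qquad J_{(\ell_i)}=(\ell_i)\quad(i\ge0),\qquad J_{\m_i}=(\ell_{i-1}\ell_i)\quad(i\ge1),
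\]
with the unit ideal at all other primes. The rules of Theorem \ref{surfaces} hold, so $J$ comes from an epimorphism $A\la B$. It is not flat, and $B\otimes_AK=K$, where $K=\QQ(x,y)$.

We first show that $\Spec B$ is connected. The primes of $B$ over $(\ell_{i-1})$ and $(\ell_i)$ are contained in the prime over $\m_i$. So the primes of $B$ not lying over $(0)$ form a connected set $Y$. Let $e\in B$ be an idempotent that maps to zero in $K$. Then $fe=0$ for some non-zero $f\in A$. Choose $i$ with $f\notin(\ell_i)$. Then $e$ vanishes at the prime over $(\ell_i)$, hence on all of $Y$. It also vanishes at the prime over $(0)$, so $e=0$. Thus $B$ has no idempotents other than $0$ and $1$.

For a homomorphism $E\la B$, let $E^\circ$ be the localisation of $E$ at the idempotents that map to $1$ in $B$. This construction commutes with direct limits, and $B^\circ=B$. Suppose that $A=A_0\la A_\lambda=B$ is a transfinite composition as in the statement. We prove by induction that every $A_\alpha^\circ$ is flat over $A$. For $\alpha=\lambda$ this is a contradiction.

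Only the successor step needs an argument. Suppose that $D=A_\alpha^\circ$ is flat over $A$. It is the non-zero target of a flat epimorphism from $A$, so it is a noetherian normal domain contained in $K$ (see \cite[IV, Corollaire 2.3]{L} and \cite[Proposition 5.12]{AMSTV}). Put $E=A_{\alpha+1}\otimes_{A_\alpha}D$, so that $E^\circ=A_{\alpha+1}^\circ$. If the step $A_\alpha\la A_{\alpha+1}$ is flat, we are done.

Otherwise $D\la E$ is an epimorphism of finite type, and $E$ is noetherian. By Lemma \ref{normal}, the quotient $\overline E$ of $E$ by its $D$-torsion is flat over $D$. It is then flat over $E$, because tensor products of $E$-modules over $D$ and over $E$ agree. Hence $\overline E=E/eE$ for an idempotent $e$. This idempotent is $D$-torsion, so it maps to zero in $K$, and therefore to zero in $B$. Thus $E^\circ$ is a localisation of $\overline E$, and it is flat over $A$.
\end{proof}

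\end{document}
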